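\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Multiplicity-free Kronecker products via symmetric and alternating squares]
{Multiplicity-free Kronecker products \\ via symmetric and alternating squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bessenrodt and Bowman's classification of the
multiplicity-free Kronecker products of irreducible characters of the symmetric
groups. The main step shows that multiplicities persist when rows and columns are
inserted into the two partitions independently of each other. The proof needs no
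induction on the degree, no classification of skew characters and no computer.
\end{abstract}

\maketitle

\section{Introduction}

Irreducible characters of symmetric groups can be multiplied in two ways. The outer
product is governed by the Littlewood--Richardson rule, from which Stembridge
\cite{Ste} determined when it is multiplicity-free. Gutschwager \cite{Gut} and
Thomas and Yong \cite{TY} extended this to skew characters. No comparable rule is
known for the inner, or Kronecker, product, although there are formulae for special
shapes such as hooks and two-row partitions \cite{Rem,Ros,BO,GWXZ,BWZ}.

Bessenrodt nevertheless conjectured a complete list of multiplicity-free Kronecker
products in 1999, and Bessenrodt and Bowman proved the conjecture in \cite{BB17}.
In the statement, a \emph{fat hook} is a partition with at most two distinct part
sizes.

\begin{thm}[Bessenrodt--Bowman]\label{main}
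For partitions $\la,\mu$ of $n$, the character $[\la]\cdot[\mu]$ of $\Sn_n$ is
multiplicity-free precisely when, after possibly interchanging $\la$ and $\mu$ and
conjugating either or both, we are in one of these cases:
\begin{enumerate}
\item $\mu=(n)$;
\item $\mu=(n-1,1)$ and $\la$ is a fat hook;
\item $\la=\mu=(\lceil n/2\rceil,\lfloor n/2\rfloor)$;
\item $n=2k$, $\mu=(k,k)$, and $\la$ is a hook, $(k+1,k-1)$ or $(n-3,3)$;
\item $\mu$ is a rectangle, and $\la$ is $(n-2,2)$ or $(n-2,1^2)$;
\item $(\mu,\la)$ is $((3^3),(6,3))$, $((3^3),(5,4))$ or $((4^3),(6,6))$.
\end{enumerate}
\end{thm}

The proof in \cite{BB17} is an induction on $n$, run together with a classification
of multiplicity-free products of skew characters and supported by computer
calculations in small degrees. Its reductions, by the semigroup property or by
Dvir's recursion, remove the same number of nodes from both partitions at each
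step. This leads to a long analysis of the ways in which two Young diagrams can
overlap.

We show that the two partitions can be reduced separately. Write
$\sigma\preceq\la$ if $\sigma$ can be reached from $\la$ by a sequence of steps,
each of which deletes a row, deletes a column, or conjugates. (Apart from
conjugation, this is pattern containment of partitions, as in \cite{BS}.)

\begin{thm}\label{reduction}
Let $\sigma,\tau\vdash m$ and $\la,\mu\vdash n$, with $\sigma\preceq\la$ and
$\tau\preceq\mu$. If $[\sigma]\cdot[\tau]$ is not multiplicity-free, then neither
is $[\la]\cdot[\mu]$.
\end{thm}

The two sequences of deletions need have nothing in common, so the relative
position of the diagrams plays no role. The reason is that $[\la]\cdot[\mu]$ has a
multiplicity exactly when the symmetric square of one factor shares a constituent
with the alternating square of the other, and each square depends on one partition
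only. If neither partition is a rectangle, then the single constituent $[n-3,2,1]$
settles every case not involving $[n-1,1]$. If one of them is a rectangle,
Theorem~\ref{reduction} leaves sixteen pairs, each of which is dealt with in a few
lines.

Most ingredients have earlier sources. Lemma~\ref{criterion} is a version, for a
single product, of the Frobenius--Schur count in Wigner's theory of simply
reducible groups \cite{Wig}; see also \cite{GPPRV}. Multiplication of highest
weight vectors is the usual proof of the semigroup property \cite{CHM,Man}, and
Ressayre \cite{Res} proved that property for symmetric squares. The closest work on
the two squares is a later paper of Bessenrodt and Bowman \cite{BB23}, which
determines their constituents of small depth; we reprove the case that we need.
What is new here, as far as we know, is Theorem~\ref{reduction} and the resulting
proof of Theorem~\ref{main}. No result of \cite{BB17} or \cite{BB23} is used. The
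companion theorems of \cite{BB17} on triple products and skew characters are
deduced there from Theorem~\ref{main}, and we do not return to them.

The paper is arranged as follows. Section~\ref{sec:back} sets up the tools and
proves Theorem~\ref{reduction}. Section~\ref{sec:list} shows that the listed
products are multiplicity-free. The converse takes up the rest of the paper:
Section~\ref{sec:seeds} treats the sixteen pairs, Section~\ref{sec:rect} the
products with a rectangle, and Section~\ref{sec:general} all other products.

\section{Background and tools}\label{sec:back}

\subsection{Partitions and characters}
We use \cite{JK,Mac} for standard facts. A \emph{corner} of a partition is a
removable node, so the fat hooks are the partitions with at most two corners.
Partitions are added part by part. We write $V_\la$ for the module with character
$[\la]$, and $\la^t$ for the conjugate of $\la$. Since
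$[\la^t]=\mathrm{sgn}\cdot[\la]$, conjugating a factor does not affect whether a
product is multiplicity-free. The Kronecker coefficient
$g(\la,\mu,\nu)=\langle[\la]\cdot[\mu],[\nu]\rangle$ is symmetric in its arguments.

The outer product is denoted by $\boxtimes$. A skew character $[\la/\beta]$ is zero
unless $\beta\subseteq\la$. It is unchanged when the diagram is rotated by
$180^\circ$, and it is the outer product of the characters of the connected
components. We write $S^2$ and $A^2$ for the symmetric and alternating squares, and
$X^2$ for either one. Each $V_\la$ is realisable over $\mathbb{R}$. Hence
$V_\la\otimes V_\mu$ has no nonzero invariants for $\la\neq\mu$, while the
invariants of $V_\la\otimes V_\la$ form a line of \emph{symmetric} tensors.

Let $\gamma\vdash k$. If $(n-k,\gamma)$ is a partition, then expanding its
Jacobi--Trudi determinant along the first row gives
\begin{equation}\label{JT}
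[n-k,\gamma]=\sum_{i\geq0}(-1)^i\,[\gamma/(1^i)]\boxtimes[n-k+i].
\end{equation}
On restriction to $\Sn_{n-k}\times\Sn_k$ we have
$V_\la=\bigoplus_{\beta\vdash n-k}V_\beta\otimes V_{\la/\beta}$. So the
$\Sn_{n-k}$-invariants of $V_\la\otimes V_\mu$ are
$\bigoplus_\beta V_{\la/\beta}\otimes V_{\mu/\beta}$, and for $\la=\mu$ this
identification commutes with the interchange of the two factors. Frobenius
reciprocity now yields
\begin{align}
\langle[\la]\cdot[\mu],[\gamma]\boxtimes[n-k]\rangle
 &=\sum_{\beta\vdash n-k}\langle[\la/\beta]\cdot[\mu/\beta],[\gamma]\rangle,
 \label{skew}\\
\langle X^2[\la],[\gamma]\boxtimes[n-k]\rangle
 &=\sum_{\beta\vdash n-k}\langle X^2[\la/\beta],[\gamma]\rangle.\label{skewsq}
\end{align}
Formula \eqref{skew} is the one behind Dvir's recursion \cite{Dvi}. Restricting
$[\mu]$, multiplying and inducing back gives Littlewood's formula
\begin{equation}\label{Little}
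[\mu]\cdot([\gamma]\boxtimes[n-k])
=\sum_{\alpha\vdash k}([\alpha]\cdot[\gamma])\boxtimes[\mu/\alpha].
\end{equation}

\subsection{Symmetric and alternating squares}

\begin{lem}\label{criterion}
For $\la,\mu\vdash n$ we have
\[
\sum_{\nu\vdash n}\binom{g(\la,\mu,\nu)}{2}
=\langle S^2[\la],A^2[\mu]\rangle+\langle A^2[\la],S^2[\mu]\rangle .
\]
Thus $[\la]\cdot[\mu]$ fails to be multiplicity-free if and only if the symmetric
square of one factor and the alternating square of the other have a common
constituent.
\end{lem}

\begin{proof}
We count the invariants in $A^2(W)$, where $W=V_\la\otimes V_\mu$. The
decomposition
\[
A^2(W)\cong(S^2V_\la\otimes A^2V_\mu)\oplus(A^2V_\la\otimes S^2V_\mu)
\]
gives the right-hand side, as all characters are real. Now write
$W=\bigoplus_\nu V_\nu\otimes M_\nu$ with $\dim M_\nu=g(\la,\mu,\nu)$. The
invariants of $W\otimes W$ are
$\bigoplus_\nu(V_\nu\otimes V_\nu)^{\Sn_n}\otimes M_\nu\otimes M_\nu$, and each
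$(V_\nu\otimes V_\nu)^{\Sn_n}$ is a symmetric line. The alternating invariants
therefore form $\bigoplus_\nu A^2(M_\nu)$, which gives the left-hand side.
\end{proof}

\subsection{Highest weight vectors}
Let $E=\CC^N$ have basis $e_1,\dots,e_N$, where $N$ exceeds the size of all
partitions under discussion. The group $GL(E)^3$ acts on the polynomial ring
$P=\mathrm{Sym}(E\otimes E\otimes E)$. Let $B$ be the subgroup of triples of upper
triangular matrices. The weight of a $B$-eigenvector in $P$ is a triple
$T=(\la,\mu,\nu)$ of partitions of the same number $n$. Write $H(T)$ for the
corresponding eigenspace, so that $H(T)H(T')\subseteq H(T+T')$.

The degree $n$ part of $P$ is
$(E^{\otimes n}\otimes E^{\otimes n}\otimes E^{\otimes n})^{\Sn_n}$. By Schur--Weyl
duality, the highest weight vectors of weight $\la$ in $E^{\otimes n}$ form a copy
of $V_\la$. Hence
\[
H(\la,\mu,\nu)=(V_\la\otimes V_\mu\otimes V_\nu)^{\Sn_n},
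\qquad \dim H(T)=g(T).
\]
Let $\theta$ be the automorphism of $P$ that interchanges the first two copies of
$E$. On $H(\la,\la,\nu)$ it interchanges the two copies of $V_\la$. Its eigenvalues
$+1$ and $-1$ on this space therefore have multiplicities
$\langle S^2[\la],[\nu]\rangle$ and $\langle A^2[\la],[\nu]\rangle$, respectively.

\begin{prop}\label{grow}
Let $\sigma\preceq\la$ and $d=|\la|-|\sigma|$. If $[\nu]$ is a constituent of
$X^2[\sigma]$, then $[\nu+(d)]$ is a constituent of $X^2[\la]$.
\end{prop}

\begin{proof}
It is enough to treat a single step. Conjugation changes nothing, because
$X^2(\mathrm{sgn}\otimes V)\cong X^2(V)$. Deleting a row amounts to conjugating,
deleting a column and conjugating back. So we may assume that $\la=\sigma+(1^d)$.
The minor $\det(e_i\otimes e_j\otimes e_1)_{1\leq i,j\leq d}$ is a nonzero element
of $H((1^d),(1^d),(d))$ fixed by $\theta$. Multiplication by it embeds
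$H(\sigma,\sigma,\nu)$ in $H(\la,\la,\nu+(d))$ and commutes with $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
By Lemma~\ref{criterion} and symmetry, we may assume that some $[\nu]$ occurs in
both $S^2[\sigma]$ and $A^2[\tau]$. By Proposition~\ref{grow}, $[\nu+(n-m)]$ occurs
in both $S^2[\la]$ and $A^2[\mu]$. Now apply Lemma~\ref{criterion} again.
\end{proof}

The ring $P$ also lets us build multiplicities out of multiplicity-free products.
Call a triple $T$ \emph{positive} if $g(T)>0$. A positive triple of nonempty
partitions is \emph{indecomposable} if it is not the sum of two such triples. The
first half of the next proof is a familiar argument in invariant theory; compare
\cite[Lemma~3]{Tan}.

\begin{lem}\label{ufd}
Let $T_1,\dots,T_4$ be positive triples with $T_1+T_2=T_3+T_4$. Suppose that $T_1$
is indecomposable and that neither $T_3-T_1$ nor $T_4-T_1$ is a triple of
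partitions. Then $g(T_1+T_2)\geq2$.
\end{lem}

\begin{proof}
Choose $0\neq f_i\in H(T_i)$. Up to scalars, $B$ permutes the finitely many
irreducible factors of $f_i$, and it fixes each of them because it is connected. So
every divisor of $f_i$ is a $B$-eigenvector. The hypotheses now imply that $f_1$ is
irreducible and divides neither $f_3$ nor $f_4$. By unique factorisation, $f_1f_2$
and $f_3f_4$ are linearly independent elements of $H(T_1+T_2)$.
\end{proof}

\section{The listed products have no multiplicities}\label{sec:list}

Case (1) of Theorem~\ref{main} is trivial. The results on cases (2)--(5) are known
\cite{BK,Rem,Ros,BO,GWXZ,BWZ}. We quote two formulae for two-row partitions and
prove the rest.

\subsection{Products with $[n-1,1]$}

\begin{lem}\label{natural}
The product $[\la]\cdot[n-1,1]$ is multiplicity-free if and only if $\la$ is a fat
hook.
\end{lem}

\begin{proof}
The product is obtained by restricting $[\la]$ to $\Sn_{n-1}$, inducing back and
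subtracting $[\la]$. By the branching rule, $[\nu]$ occurs at most once for
$\nu\neq\la$, while $[\la]$ occurs $r-1$ times if $\la$ has $r$ corners.
\end{proof}

\subsection{Two-row partitions and hooks}
Garsia, Wallach, Xin and Zabrocki \cite[Theorem~I.1]{GWXZ} and Brown, van
Willigenburg and Zabrocki \cite{BWZ} proved, respectively, that
\begin{equation}\label{tworow}
[k,k]^2=\sum_{o(\nu)\in\{0,4\}}[\nu],\qquad
[k,k]\cdot[k+1,k-1]=\sum_{o(\nu)=2}[\nu].
\end{equation}
Here $\nu$ runs over the partitions of $2k$ with at most four parts, and $o(\nu)$
is the number of odd parts. Both products are multiplicity-free. So is $[k+1,k]^2$,
which is the restriction of $[k+1,k+1]^2$: given $\nu=(\nu_1,\dots,\nu_4)$ of odd
size, there is only one entry that can be raised by $1$ so as to make all four
parities equal. This covers case (3) and the partition $(k+1,k-1)$ in case (4).

For hooks we follow the method of Rosas \cite{Ros}.

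\begin{prop}\label{hook}
For $n=2k\geq4$ and $0\leq j<n$, the product $[k,k]\cdot[n-j,1^j]$ is
multiplicity-free.
\end{prop}

\begin{proof}
We use plethystic notation and three standard facts \cite[I.3, I.7]{Mac}. First,
$s_\nu[YZ]=\sum_{\la,\mu} g(\la,\mu,\nu)s_\la[Y]s_\mu[Z]$. Second, $s_\mu[1-t]$
equals $(1-t)(-t)^j$ if $\mu=(n-j,1^j)$, and vanishes if $\mu$ is not a hook.
Third, let $Y=y_1+y_2$ and $Z=z_1+z_2$. Then $s_\nu[Y-Z]=0$ if $\nu_3>2$, and for
$\nu_2\geq2\geq\nu_3$ we have the Berele--Regev factorisation \cite{BR}
\begin{equation}\label{BR}
s_\nu[Y-Z]=(-1)^{|\beta|}\,s_{(\nu_1-2,\nu_2-2)}[Y]\,s_{\beta^t}[Z]
\prod_{a,b\in\{1,2\}}(y_a-z_b),\qquad \beta=(\nu_3,\nu_4,\dots).
\end{equation}

Put $G_\nu=\sum_j g((k,k),(n-j,1^j),\nu)(-t)^j$. We must show that all coefficients
of $G_\nu$ are $0$ or $\pm1$. For hooks $\nu$, apply \eqref{BR} to
$s_{(k,k)}[(1-u)(1-t)]$ with $Y=1+ut$ and $Z=u+t$, and divide by $(1-u)(1-t)$. This
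gives
\[
\sum_i G_{(n-i,1^i)}(-u)^i=(ut)^{k-1}(1-u)(1-t),
\]
as required.

For other $\nu$, take $Y=y+y^{-1}$ and let $\chi_p=s_{(p)}[Y]$; these are the
irreducible characters of $SL_2$. Then $(1-t)G_\nu$ is the coefficient of $\chi_0$
in $s_\nu[Y-tY]$. This vanishes if $\nu_3>2$. Otherwise put $p=\nu_1-\nu_2$ and
$q=\beta^t_1-\beta^t_2$, so that \eqref{BR} reads
\[
s_\nu[Y-tY]=(-t)^{|\beta|}(1-t)^2\,(1+t+t^2-t\chi_2)\,\chi_p\chi_q .
\]
By the Clebsch--Gordan rule, $(-t)^{-|\beta|}G_\nu$ equals $1-t^3$ if $p=q=0$,
equals $(1-t)(1+t^2)$ if $p=q>0$, equals $-t(1-t)$ if $|p-q|=2$, and is zero
otherwise.
\end{proof}

\subsection{Rectangles}
Let $\mu\vdash n$ be a rectangle with at least two rows and two columns. For
$\alpha\subseteq\mu$, let $\alpha^c$ be the partition obtained by rotating
$\mu/\alpha$. By \eqref{JT} and \eqref{Little},
\[
[\mu]\cdot[n-j,j]=Q_j-Q_{j-1},\qquad\text{where}\quad
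Q_j=\sum_{\alpha\vdash j,\ \alpha\subseteq\mu}[\alpha]\boxtimes[\alpha^c].
\]

\begin{prop}
The products $[\mu]\cdot[n-2,2]$ and $[\mu]\cdot[n-2,1^2]$ are multiplicity-free,
and so is $[k,k]\cdot[2k-3,3]$ for $k\geq3$.
\end{prop}

\begin{proof}
By \eqref{JT} and \eqref{Little},
\begin{align*}
[\mu]\cdot[n-2,2]&=[2]\boxtimes[(2)^c]+[1^2]\boxtimes[(1^2)^c]
 -[1]\boxtimes[(1)^c],\\
[\mu]\cdot[n-2,1^2]&=[1^2]\boxtimes[(2)^c]+[2]\boxtimes[(1^2)^c]
 -[1]\boxtimes[(1)^c]+[\mu].
\end{align*}
In each line the first two terms are multiplicity-free, by Pieri's rule. If $[\nu]$
occurs in both, then $\nu$ contains $(2)^c\cup(1^2)^c=(1)^c$, so one copy is
cancelled by the third term. In the second line $[\mu]$ occurs in neither of the
first two terms. This proves the first two claims.

For $\mu=(k,k)$ we have
\[
Q_3=[3]\boxtimes[k,k-3]+[2,1]\boxtimes[k-1,k-2],\qquad
Q_2=[2]\boxtimes[k,k-2]+[1^2]\boxtimes[k-1,k-1].
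\]
The first term of $Q_3$ is multiplicity-free. So is the second, except that
$[k,k-1,1]$ occurs twice in it; but this character also occurs twice in $Q_2$. If
any other $[\nu]$ occurs in both terms of $Q_3$, then $\nu\supseteq(k,k-2)$ and
$\nu/(k,k-2)$ is a horizontal strip, so $[\nu]$ occurs in $Q_2$.
\end{proof}

\begin{prop}
The three products in case (6) are multiplicity-free.
\end{prop}

\begin{proof}
For $\mu=(3^3)$ we have
\begin{align*}
Q_2&=[2]\boxtimes[3,3,1]+[1^2]\boxtimes[3,2,2],\\
Q_3&=[3]\boxtimes[3,3]+[2,1]\boxtimes[3,2,1]+[1^3]\boxtimes[2^3],\\
Q_4&=[3,1]\boxtimes[3,2]+[2,2]\boxtimes[3,1^2]+[2,1^2]\boxtimes[2,2,1],
\end{align*}
and for $\mu=(4^3)$ we have
\begin{align*}
Q_5&=[4,1]\boxtimes[4,3]+[3,2]\boxtimes[4,2,1]+[3,1^2]\boxtimes[3,3,1]
 +[2,2,1]\boxtimes[3,2,2],\\
Q_6&=[4,2]\boxtimes[4,2]+2\,([4,1^2]\boxtimes[3,3])+[3,2,1]\boxtimes[3,2,1]
 +[2^3]\boxtimes[2^3].
\end{align*}
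Tables~\ref{t9} and~\ref{t12} expand these by the Littlewood--Richardson rule. In
all tables, partitions are written without brackets or commas. The digits of an
entry for $Q_j$ are the multiplicities of $[\nu]$ in the successive terms above,
including the factor $2$ in $Q_6$. For $\mu=(3^3)$ each $Q_j$ is invariant under
conjugation, so only one of $\nu,\nu^t$ is shown. All the differences are $0$ or
$1$. As a check, the degrees of the constituents found add up to $42\cdot48$,
$42\cdot42$ and $462\cdot132$, respectively.
\end{proof}

\begin{table}[ht]
\small
\[
\begin{array}{c|cccccccccc}
\nu&63&621&54&531&522&5211&441&432&4311&333\\\hline
Q_2&00&00&00&10&00&00&00&11&10&11\\
Q_3&100&000&000&110&010&010&010&120&020&111\\
Q_4&100&100&100&210&100&110&100&211&111&111\\\hline
{[3^3]\cdot[6,3]}&1&0&0&1&1&1&1&1&1&1\\
{[3^3]\cdot[5,4]}&0&1&1&1&0&1&0&1&1&0
\end{array}
\]
\caption{The products $[3^3]\cdot[6,3]=Q_3-Q_2$ and $[3^3]\cdot[5,4]=Q_4-Q_3$.}
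\label{t9}
\end{table}

\begin{table}[ht]
\small
\[
\begin{array}{lccc|lccc|lccc}
\nu&Q_6&Q_5&g&\nu&Q_6&Q_5&g&\nu&Q_6&Q_5&g\\\hline
84&1000&1000&0&    62211&0010&0100&0&  441111&0010&0000&1\\
831&1000&1000&0&   552&1010&1100&0&    4332&0030&0111&0\\
822&1000&0000&1&   5511&1010&0100&1&   43311&0231&0122&1\\
75&1000&1000&0&    543&2220&2211&0&    43221&0041&0112&1\\
741&2200&2100&1&   5421&2240&1321&1&   432111&0020&0011&0\\
732&2000&1100&0&   54111&0020&0110&0&  42222&0011&0001&1\\
7311&1200&1100&1&  5331&1230&1211&1&   422211&0010&0001&0\\
7221&1000&0100&0&  5322&1030&0211&0&   3333&0010&0000&1\\
66&1000&0000&1&    53211&0240&0221&1&  33321&0020&0011&0\\
651&2000&1100&0&   531111&0010&0010&0& 333111&0011&0011&0\\
642&3210&2210&1&   52221&0020&0101&0&  33222&0010&0001&0\\
6411&1210&1210&0&  522111&0010&0000&1& 332211&0011&0001&1\\
633&1010&1100&0&   444&1211&1111&1&    322221&0001&0001&0\\
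6321&2220&1310&1&  4431&1231&1222&0&   222222&0001&0000&1\\
63111&0210&0110&1& 4422&1021&0111&1&   &&&\\
6222&1010&0100&1&  44211&0030&0111&0&  &&&
\end{array}
\]
\caption{The multiplicities $g$ in $[4^3]\cdot[6,6]=Q_6-Q_5$.}\label{t12}
\end{table}

\section{Sixteen seeds}\label{sec:seeds}

Borrowing a term from \cite{BB17}, we call a pair of partitions of the same size a
\emph{seed} if its Kronecker product is not multiplicity-free.

\begin{prop}\label{seeds}
Each partition in the first row below forms a seed with each partition beneath it.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c|c|c|c}
(3,3)&(4,4)&(5,5)&(6,6)&(8,8)&(9,9)&(3^3)&(4^3)&(5^3)\\\hline
(3,2,1)&(3,3,2)&(3^3,1)&(8,4)&(4^4)&(6^3)&(3^3)&(9,3)&(8,7)\\
&(3,3,1^2)&&&&&(6,1^3)&(8,4)&\\
&&&&&&(5,1^4)&(7,5)&\\
&&&&&&(4,4,1)&&\\
&&&&&&(3,3,1^3)&&
\end{array}
\]
\end{prop}

\begin{proof}
\textbf{Five seeds from degrees.}
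The degree of a multiplicity-free character of $\Sn_n$ is at most the sum of all
irreducible degrees. This sum is the number of solutions of $x^2=1$ in $\Sn_n$,
namely $76$, $764$ and $2620$ for $n=6$, $8$ and $9$. Now $[3,3]\cdot[3,2,1]$ has
degree $5\cdot16=80$, and $[4,4]\cdot[3,3,1^2]$ has degree $14\cdot56=784$. The
characters $[5,1^4]$, $[4,4,1]$ and $[3,3,1^3]$ have degrees $70$, $84$ and $120$,
so their products with $[3^3]$ have degree at least $42\cdot70=2940$.

\smallskip
\textbf{Four seeds by calculation.}
For the first three, we expand the last argument of $g$ by \eqref{JT} and apply
\eqref{skew}.

(a) We have $g((3^3),(3^3),(5,2,2))=3-1+0=2$. Indeed, each of $[3,1]^2$, $[2,2]^2$
and $[2,1^2]^2$ contains $[2,2]$ once. Among $[3]^2$, $[2,1]^2$ and $[1^3]^2$, only
the second contains $[2,1]$, and it does so once. Neither $[2]^2$ nor $[1^2]^2$
contains $[1^2]$.

(b) We have $g((3^3),(4,3,1^2),(6,1^3))=(1+2)-1=2$. Only $\beta\subseteq(3,3,1)$
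can contribute, and we must count sign characters. For $\beta=(3,3)$, $(3,2,1)$ and
$(3,3,1)$, the products in \eqref{skew} are
\[
[3]\cdot([1]\boxtimes[1^2]),\qquad
[2,1]\cdot([1]\boxtimes[1]\boxtimes[1]),\qquad
[2]\cdot([1]\boxtimes[1]).
\]
They contain the sign character $1$, $2$ and $1$ times.

(c) For $\la=(3,3,2)$ and $\nu=(4,2,1^2)$ we have
$g(\la,\nu,(4,4))=(2+2+2)-(1+2+1)=2$. The terms are the numbers
$\langle[\la/\beta],[\nu/\beta]\rangle$ for $\beta=(3,1)$, $(2,2)$, $(2,1^2)$ and
$\beta=(3,2)$, $(3,1^2)$, $(2,2,1)$. As $\la$ and $\nu$ are self-conjugate, they
can be read off from the following list.
\[
\begin{array}{c|cccc}
\beta&31&22&32&311\\\hline
{[\la/\beta]}&[3,1]+[2,2]&[2]\boxtimes[1^2]&[1]\boxtimes[2]&[2,1]\\
{[\nu/\beta]}&[1]\boxtimes[1]\boxtimes[1^2]&[2]\boxtimes[1^2]&[1]\boxtimes[1^2]&
 [1]\boxtimes[1]\boxtimes[1]
\end{array}
\]

(d) Inducing $[5,4]\cdot[3^3]$ to $\Sn_{10}$ gives
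$[5,5]\cdot[4,3,3]+[5,5]\cdot[3^3,1]$. By Table~\ref{t9}, all four partitions
obtained by removing a corner from $(4,3,2,1)$ occur in $[5,4]\cdot[3^3]$. So
$[4,3,2,1]$ occurs four times in this sum. The two summands differ by the sign
character, and hence neither is multiplicity-free.

\smallskip
\textbf{Seven seeds from unique factorisation.}
We apply Lemma~\ref{ufd} to the rows of the following array. In each row,
$T_1+T_2=T_3+T_4$ and the first two entries of this sum are the required pair.
\[
\small
\begin{array}{c|ll|ll}
\text{seed}&T_1&T_2&T_3&T_4\\\hline
66,\,84&(33,33,222)&(33,51,42)&(33,42,321)&(33,42,321)\\
444,\,93&(222,33,2211)&(222,6,222)&(222,51,2211)&(222,42,222)\\
444,\,84&(222,33,411)&(222,51,2211)&(222,42,3111)&(222,42,321)\\
444,\,75&(222,33,33)&(222,42,3111)&(222,33,2211)&(222,42,42)\\
555,\,87&(222,33,2211)&(333,54,531)&(222,33,33)&(333,54,4221)\\
666,\,99&(222,33,2211)&(444,66,642)&(222,33,33)&(444,66,5331)\\
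4444,\,88&(2222,44,3311)&(2222,44,3311)&(2222,44,44)&(2222,44,2222)
\end{array}
\]
The triples of sizes $9$ and $12$ are positive by Tables~\ref{t9} and~\ref{t12}.
The others are positive by \eqref{tworow} and the identities $[6]\cdot[3,3]=[3,3]$
and $[5,1]\cdot[3,3]=[4,2]+[3,2,1]$, after conjugating the first and third entries
where necessary. By inspection, neither $T_3-T_1$ nor $T_4-T_1$ is ever a triple of
partitions.

It remains to see that $T_1$ is indecomposable. If a rectangle with $b$ rows is the
sum of two nonempty partitions, then both are rectangles with $b$ rows. In the
first six rows of the array, $T_1$ has $(2^3)$ and $(3,3)$ among its entries. A
summand of $T_1$ therefore has size divisible by $6$, so it cannot be proper. In
the last row, a proper positive summand has the form $((1^4),(2,2),\nu)$, which
forces $\nu=(2,2)$. But $(2,2)+(2,2)\neq(3,3,1,1)$.
\end{proof}

\section{Products with a rectangle}\label{sec:rect}

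We call a pair \emph{unlisted} if it is not covered by Theorem~\ref{main}(1)--(6).
In this section $\mu$ is a rectangle with at least two rows and two columns. By
Theorem~\ref{reduction}, it suffices to find, for each unlisted pair $(\la,\mu)$,
partitions $\sigma\preceq\la$ and $\tau\preceq\mu$ that form a seed.

\begin{lem}\label{types}
Up to conjugation, every partition $\la$ is of one of the following types:
\begin{itemize}
\item[(A)] a partition with at least three corners, in which case
$(3,2,1)\preceq\la$;
\item[(B)] a hook, possibly a single row;
\item[(C)] a partition with two rows;
\item[(D)] a rectangle $(a^b)$ with $a\geq b\geq3$;
\item[(E)] $(a^b,c^d)$ with $a>c\geq2$, $b\geq2$, $d\geq1$, in which case
$(3,3,2)\preceq\la$;
\item[(F)] $(a^b,1^d)$ with $a\geq3$, $b\geq2$, $d\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
In (A), keep only the rows and columns through three of the corners. In (E), keep
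rows $1,2,b+1$ and columns $1,2,a$. A rectangle is of type (B), (C) or (D). There
remains $\la=(a^b,c^d)$ with $a>c$ and $b,c,d\geq1$. If $b,c\geq2$ we are in (E),
and if $b=c=1$ we are in (B). Otherwise, since conjugation interchanges $b$ and
$c$, we may take $c=1$ and $b\geq2$. Then $\la$ has two columns or is of type (F).
\end{proof}

\begin{prop}\label{thin}
If $\mu=(k,k)$ and $(\la,\mu)$ is unlisted, then $[\la]\cdot[\mu]$ is not
multiplicity-free.
\end{prop}

\begin{proof}
Since $(j,j)\preceq\mu$ for all $j\leq k$, we need only find $\sigma\preceq\la$
that forms a seed with a two-row rectangle in Proposition~\ref{seeds}. Note that
$n=2k$ is even, and that type (B) is on the list.

For types (A) and (E), take $\sigma=(3,2,1)$ and $\sigma=(3,3,2)$. For type (C),
the pair is unlisted only if $\la_2\geq4$ and $\la_1-\la_2\geq4$, so take
$\sigma=(8,4)$. For type (D), take $\sigma=(4^4)$ if $b\geq4$. If $b=3$, then $a$
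is even and $a\neq4$, so take $\sigma=(6^3)$. For type (F), take $\sigma=(3,3,1^2)$
if $d\geq2$. If $d=1$, then $ab$ is odd, so $b\geq3$ and we take $\sigma=(3^3,1)$.
\end{proof}

\begin{prop}\label{fat}
If $\mu$ is a rectangle with at least three rows and three columns, and $(\la,\mu)$
is unlisted, then $[\la]\cdot[\mu]$ is not multiplicity-free.
\end{prop}

\begin{proof}
We have $(3,3)\preceq(3^3)\preceq\mu$. If $n\neq9$, then $n\geq12$ and
$(4,4)\preceq(4^3)\preceq\mu$. If moreover $n$ is odd, then $n\geq15$ and
$(5^3)\preceq\mu$.

For type (A), use the seed $((3,2,1),(3,3))$. If $\la_3\geq3$, then
$(3^3)\preceq\la$ and we use $((3^3),(3^3))$. This covers type (D), and we may now
assume that $\la_3\leq2$.

For type (B), we may take $\la=(n-j,1^j)$ with $3\leq j<n-j$. As $n\geq9$, either
$(6,1^3)\preceq\la$ or $\la=(5,1^4)$. Both form seeds with $(3^3)$.

For type (C), we have $\la_2\geq3$, and we may assume that $\la_1>\la_2$ by
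Proposition~\ref{thin}. Then $n\neq9$, by case (6) of the list. If $\la_1-\la_2=1$,
then $n$ is odd and we use $((8,7),(5^3))$. Otherwise take $\sigma=(9,3)$, $(8,4)$
or $(7,5)$ according as $\la_2=3$, $\la_2=4$ or $\la_2\geq5$. Each of these forms a
seed with $(4^3)$.

For type (E), we have $\la=(a^2,2^d)$. So $n$ is even, and we use
$((3,3,2),(4,4))$.

For type (F), we have $\la=(a^2,1^d)$ with $2a+d\geq9$. Hence $(4,4,1)\preceq\la$
or $(3,3,1^3)\preceq\la$. Both form seeds with $(3^3)$.
\end{proof}

\section{The general case}\label{sec:general}

When neither partition is a rectangle, one constituent of the squares is enough.
Its multiplicity in $[\la]^2$ goes back to Saxl \cite{Sax}, Zisser \cite{Zis} and
Vallejo \cite{Val}, and the splitting between $S^2[\la]$ and $A^2[\la]$ is treated
in \cite{BB23}.

\begin{lem}\label{depth3}
Suppose that $\la\vdash n$ is not a rectangle and is not $(n-1,1)$ or its
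conjugate. Then $[n-3,2,1]$ occurs in $S^2[\la]$. It also occurs in $A^2[\la]$,
unless $\la$ or $\la^t$ has the form $(k+1,k)$.
\end{lem}

\begin{proof}
The hypotheses force $n\geq5$. By \eqref{JT},
\[
[n-3,2,1]=[2,1]\boxtimes[n-3]-([2]+[1^2])\boxtimes[n-2]+[1]\boxtimes[n-1].
\]
By \eqref{skewsq}, the multiplicity of this character in $X^2[\la]$ is a sum over
the diagrams $D=\la/\beta$ with at most three nodes. Such a diagram contributes
$\deg X^2[D]$, $-\deg X^2[D]$ or $\langle X^2[D],[2,1]\rangle$ according as it has
one, two or three nodes. The formula
$X^2\chi(x)=\frac12(\chi(x)^2\pm\chi(x^2))$ gives the following contributions.
\[
\begin{array}{l|l|r|r}
D&[D]\text{, up to conjugation}&S^2&A^2\\\hline
\text{one node}&[1]&1&0\\
\text{a domino}&[2]&-1&0\\
\text{two isolated nodes}&[2]+[1^2]&-3&-1\\
\text{three nodes in a line}&[3]&0&0\\
\text{three nodes in an L-shape}&[2,1]&1&0\\
\text{a domino and an isolated node}&[3]+[2,1]&2&1\\
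\text{three isolated nodes}&[3]+2[2,1]+[1^3]&7&5
\end{array}
\]
For $\la=(3,2,1)$ the totals are $3-9+2+7=3$ and $-3+5=2$. By
Proposition~\ref{grow}, this proves the lemma whenever $\la$ has at least three
corners.

Now let $\la=(a^b,c^d)$ have exactly two corners. Let $m$ be the number of
removable dominoes, and $h$ the number of removable L-shapes with three nodes. Each
removable domino contains one corner and is not adjacent to the other, so exactly
$m$ diagrams consist of a domino and an isolated node. Therefore
\[
\langle S^2[\la],[n-3,2,1]\rangle=m+h-1,\qquad
\langle A^2[\la],[n-3,2,1]\rangle=m-1 .
\]
Both are positive if $m\geq2$. Now $m$ is the number of terms of $(a-c,b,c,d)$ that
exceed $1$. So if $m\leq1$, then $\la$ is $(n-1,1)$ or $(k+1,k)$ up to conjugation.
The first is excluded, and in the second case $k\geq2$ and $m=h=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
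The listed products are multiplicity-free by Section~\ref{sec:list}. Let
$(\la,\mu)$ be unlisted, so that neither partition is a single row or column. If
one of them is $(n-1,1)$ or its conjugate, apply Lemma~\ref{natural}. If one of
them is a rectangle, apply Proposition~\ref{thin} or~\ref{fat}. Otherwise
Lemma~\ref{depth3} applies to both. By case (3) of the list, one of the two, say
$\mu$, is not of the form $(k+1,k)$ up to conjugation. Then $[n-3,2,1]$ occurs in
both $S^2[\la]$ and $A^2[\mu]$. By Lemma~\ref{criterion}, $[\la]\cdot[\mu]$ is not
multiplicity-free.
\end{proof}

\end{document}
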